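\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}
\title{The geometry of admissible rules in hoops and GBL-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that admissibility of rules is decidable in the variety of all hoops and in the variety of commutative integral GBL-algebras, with or without a least element. The problem is PSPACE-complete for hoops and coNEXP-complete for GBL-algebras. This is a common extension of Rybakov's theorem for intuitionistic logic and Je\v r\'abek's theorem for \L ukasiewicz logic. The proof describes substitutions by finite systems of rational polyhedra. As further applications, we characterize the projective and the exact finitely presented hoops, and give an explicit basis for the admissible rules of hoops. We also show that hoops have nullary unification type and unitary exact type, while the exact type of bounded GBL-algebras is nullary.
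\end{abstract}
\maketitle

\section{Introduction}
Intuitionistic logic and \L ukasiewicz logic share the law of divisibility, $x\cdot(x\to y)=y\cdot(y\to x)$. The algebras built around this law are \emph{hoops} \cite{BF} and, when a join is present, commutative integral \emph{GBL-algebras} \cite{JM}. They include Brouwerian semilattices, Heyting algebras, Wajsberg hoops, MV-algebras and BL-algebras. Their derivable rules are well understood: both varieties have the finite embeddability property \cite{BF,JM}, and the consequence relation of bounded commutative GBL-algebras is PSPACE-complete \cite{BM}.

A rule is \emph{admissible} if it holds in the free algebras, and such rules are harder to describe. For intuitionistic logic, Rybakov proved that admissibility is decidable \cite{Ry}, Ghilardi explained this through projective formulas \cite{Gh99}, Iemhoff established a basis \cite{Ie}, and Je\v r\'abek proved coNEXP-completeness \cite{Je07}. For \L ukasiewicz logic, Je\v r\'abek obtained decidability, a basis and PSPACE-completeness by the quite different methods of piecewise linear geometry \cite{Je10a,Je10b,Je13}.

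Our starting point is Ugolini's paper \cite{U}. Building on \cite{MS,Ca15}, it represents finitely presented Wajsberg hoops by pointed rational polyhedra and studies the projective and exact ones. It then shows that Wajsberg hoops have nullary unification type, unitary exact type and decidable admissibility. Structural completeness among prelinear hoops is studied in \cite{AMa}. In all these varieties the subdirectly irreducible algebras are chains. General hoops combine the branching of Kripke frames with the arithmetic of $[0,1]$, and to our knowledge the decidability of their admissible rules was not known.

We settle this question for hoops and GBL-algebras, bounded or not. The main observation is that certain implicational terms can confine a formula to those nodes of a model above which a prescribed set of formulas holds (Lemma~\ref{lem:gate}). This lets us prescribe the behaviour of a substitution separately for each such set. As a result, substitutions are described by finite \emph{systems} of rational polyhedra, subject to four explicit conditions (Theorem~\ref{thm:real}). From this we derive the decidability and exact complexity of admissibility (Theorem~\ref{thm:main}). We also describe projective and exact finitely presented hoops (Theorem~\ref{thm:proj}), determine unification and exact types (Theorems~\ref{thm:unif} and~\ref{thm:exact}), and give a basis for the admissible rules of hoops (Theorem~\ref{thm:basis}).

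Several ideas are borrowed. The semantics comes from \cite{JM,BM}. Terms related to those of Lemma~\ref{lem:gate} separate the components of ordinal sums in \cite{AM,AB}. Anchored polytopes, and reachability among them, are due to Je\v r\'abek \cite{Je10a}. Lemma~\ref{lem:repair} adapts Ghilardi's use of L\"owenheim substitutions \cite{Gh99}.

\section{Preliminaries}
A \emph{hoop} is a commutative monoid $(A,\cdot,1)$ with an operation $\to$ satisfying divisibility, $x\to x=1$ and $xy\to z=x\to(y\to z)$. It is a meet-semilattice under $x\land y=x(x\to y)$. By a \emph{GBL-algebra} we always mean a commutative integral one, that is, a hoop expanded with a join $\lor$ for this order. We write $\vv H$ and $\vv G$ for these varieties, and $\vv H_0$ and $\vv G_0$ for their expansions with a constant $0$ for a least element. Throughout, $\vv V$ is one of these four varieties. A \emph{formula} is a term of $\vv V$, and a \emph{hoop term} uses only $\cdot,\to,1$.

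A formula $\alpha$ is \emph{valid} if $\vv V\models\alpha\approx1$. Every identity is equivalent to one of this form. For a substitution $\sigma$ defined on a finite set $X$ of variables, $\Th(\sigma)$ is the set of formulas $\alpha$ over $X$ such that $\sigma(\alpha)$ is valid. We say that $\sigma$ \emph{unifies} $\Gamma$ if $\Gamma\subseteq\Th(\sigma)$. A \emph{rule} $\Gamma/\Delta$ is a pair of finite sets of formulas. It is \emph{admissible} if every unifier of $\Gamma$ unifies some member of $\Delta$.

The interval $[0,1]$ carries the \L ukasiewicz operations $ab=\max(0,a+b-1)$, $a\to b=\min(1,1-a+b)$ and $a\lor b=\max(a,b)$. A \emph{$\mathbb Z$-map} is a continuous piecewise affine map with finitely many pieces, all with integer coefficients. A \emph{McNaughton function} is a $\mathbb Z$-map $[0,1]^n\to[0,1]$. A \emph{rational polyhedron} is a finite union of convex polytopes with rational vertices. A convex set is \emph{anchored} if its affine hull contains an integer point. A rational polyhedron is \emph{strongly regular} if it is a finite union of anchored rational polytopes; this agrees with the usual definition by \cite[Theorem 4.17]{Ca15}. We write $\one=(1,\dots,1)$, and use the following known facts.

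\begin{proposition}\label{prop:known}
Let $P\subseteq[0,1]^n$ be a rational polyhedron.
\begin{enumerate}
\item The functions defined on $[0,1]$ by hoop terms are the McNaughton functions $f$ with $f(\one)=1$ \cite{AP}. Every McNaughton function has the form $h(\by,0)$ for a hoop term $h$ \textup(McNaughton's theorem\textup).
\item $P$ is the one-set $f^{-1}(1)$ of a McNaughton function $f$ \cite[Corollary 2.10]{Mu}.
\item $P$ is the image of a cube under a $\mathbb Z$-map if and only if it is connected, strongly regular and contains a vertex of $[0,1]^n$ \cite{Ca15}. If moreover $\one\in P$, the map can be chosen to send $\one$ to $\one$ \cite[Section 5]{U}.
\item There is a $\mathbb Z$-map retracting $[0,1]^n$ onto $P$ if and only if $P$ is contractible, strongly regular and contains a vertex of $[0,1]^n$ \cite{Ca14}.
\end{enumerate}
\end{proposition}

Let $W$ be a finite, possibly empty, poset, whose elements we call \emph{nodes}. The words ``above'' and ``below'' always refer to the strict order. A function $f\colon W\to[0,1]$ \emph{holds above} $u$ if $f(w)=1$ for all $w>u$. It is \emph{persistent} if it holds above every node at which it is positive. The persistent functions form a bounded GBL-algebra, the poset product of copies of $[0,1]$ \cite{JM,BM}. In it, $\cdot,\land,\lor,0,1$ are pointwise, and
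\[
(f\to g)(u)=\begin{cases}f(u)\to g(u)&\text{if $f(w)\le g(w)$ for all $w>u$,}\\0&\text{otherwise.}\end{cases}
\]
A \emph{model} over $X$ is a finite poset with a persistent function for each $x\in X$. A formula is \emph{true} in it if its value is $1$ at every node. The value at $u$ depends only on the nodes $w\ge u$. A node is \emph{Boolean} if all variables take values in $\{0,1\}$ there. Models with only Boolean nodes are the ordinary finite \emph{Kripke models}, with $\cdot$ read as conjunction.

\begin{theorem}[\cite{BF,JM,BM}]\label{thm:compl}
For finite $\Gamma$, the identities $\gamma\approx1$ \textup($\gamma\in\Gamma$\textup) imply $\delta\approx1$ in $\vv V$ if and only if $\delta$ is true in every model of $\Gamma$.
\end{theorem}

Indeed, $\vv H$ and $\vv G$ have the finite embeddability property, finite hoops have joins, and finite GBL-algebras are poset products of finite MV-chains. In the bounded cases, pass to the interval $[z,1]$ with product $ab\lor z$, where $z$ is the image of $0$.

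If $\sigma$ is a substitution on $X$ and $M$ is a model over the variables of $\sigma(X)$, we let $\sigma^*M$ be the model on the same poset that interprets $x$ as $\sigma(x)$. Thus $\alpha$ has the same values in $\sigma^*M$ as $\sigma(\alpha)$ has in $M$.

\section{Types and frontiers}
Fix a finite set $X$ of variables and a finite set $S\supseteq X$ of formulas over $X$. We assume that $S$ is closed under subformulas, and contains $0$ if the language does.

The \emph{type} $\tp(M)$ of a model $M$ is the set of members of $S$ that are true in $M$. The empty model has type $S$, and no other type contains $0$. By taking disjoint unions, we see that types are closed under intersection. For a node $u$, let $T(u)$ be the type of the submodel $\{w:w>u\}$, and let $\ba(u)\in[0,1]^X$ list the values of the variables at $u$. To a type $T$ we attach the cube
\[
C_T=\{\ba\in[0,1]^X: a_x=0\text{ for }x\notin T\},
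\]
with top vertex $\one_T$. We identify it with $[0,1]^{X\cap T}$.

For $\alpha\in S$ we define a McNaughton function $\alpha^T$ on $C_T$. If $\alpha\notin T$, then $\alpha^T=0$. For members of $T$, let $x^T(\ba)=a_x$, $1^T=1$, $0^T=0$ and $(\beta*\gamma)^T=\beta^T*\gamma^T$, where $*$ is computed in $[0,1]$. Finally, put
\[
T[\ba]=\{\alpha\in S:\alpha^T(\ba)=1\}\subseteq T .
\]
Induction on $\alpha$, using persistence, gives
\begin{equation}\label{eq:eval}
\alpha(u)=\alpha^{T(u)}(\ba(u)),\qquad \tp(M)=\bigcap_{u\in M}T(u)[\ba(u)].
\end{equation}
A model of type $T$ can be extended by a root with any value $\ba\in C_T$, and the extension has type $T[\ba]$.

A type $T$ is \emph{prime} if $0\notin T$, and $\beta\lor\gamma\in T$ implies $\beta\in T$ or $\gamma\in T$. Every type $T[\ba]$ is prime. Moreover,
\begin{equation}\label{eq:prime}
T[\one_T]=T\quad\text{if $T$ is prime.}
\end{equation}
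To see this, prove $\alpha^T(\one_T)=1$ by induction on $\alpha\in T$. A product in $T$ has both factors in $T$, and a join in $T$ has a disjunct in $T$. If $\beta\to\gamma\in T$, then either $\gamma\in T$, or $\beta\notin T$ and so $\beta^T=0$.

The \emph{frontier} $\Fr(f)$ of a persistent function is the set of nodes $u$ such that $f$ holds above $u$ and $f(u)<1$. It is an antichain. The function $f$ is $0$ below the nodes of its frontier, and $1$ at all other nodes outside the frontier. For a set $E$ of nodes, let $f|E$ be the persistent function that has frontier $\Fr(f)\cap E$ and agrees with $f$ on this set.

Let $h$ be a hoop term and $\bs=(s_1,\dots,s_m)$ a tuple of persistent functions. In the language of hoops every type is prime, so (\ref{eq:eval}) and (\ref{eq:prime}) give
\begin{equation}\label{eq:fr}
\Fr(h(\bs))\subseteq\Fr(s_1)\cup\dots\cup\Fr(s_m).
\end{equation}
If all $s_j$ hold above $u$, then so do all hoop terms in them. Hence, for such $u$,
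\begin{equation}\label{eq:local}
h(\bs)|E\text{ holds above $u$, and has the value $h(\bs(u))$ at $u$ if }u\in E .
\end{equation}

The next lemma is the main tool of the paper.

\begin{lemma}\label{lem:gate}
Let $\tau(y,z)=((y\to z)\to z)\to((z\to y)\to y)$. Let $f,g$ be persistent, let $E$ be the set of nodes above which $g$ holds, and let $E'$ be its complement. Then
\[
\tau(f,g)=f|E',\qquad \tau(f,g)\to f=f|E .
\]
\end{lemma}
\begin{proof}
We prove each equality at a node $u$, assuming it at all nodes above $u$. If the two sides do not hold above $u$, both are $0$ at $u$. So assume that they do. In the first equality, we must then show that $\tau(f,g)(u)$ is $f(u)$ if $f$ holds above $u$ and $g$ does not, and is $1$ otherwise. Put $A=(f\to g)\to g$ and $B=(g\to f)\to f$.

If both $f$ and $g$ hold above $u$, then $A(u)=B(u)=\max(f(u),g(u))$.

Suppose that only $f$ does. Above $u$ we have $f\to g=g$ and $g\to f=1$. Hence $(f\to g)(u)=g(u)=0$ and $A(u)=1$, while $(g\to f)(u)=1$ and $B(u)=f(u)$.

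Suppose that $f$ does not hold above $u$. If $A$ does not either, then $A(u)=0$ and we are done. Otherwise $B$ holds above $u$, that is, $g\to f\le f$ there. So $g\to f$ does not hold above $u$. It is therefore $0$ at $u$, and $B(u)=1$.

Now consider the second equality. If $f$ holds above $u$, its left side at $u$ is $1\to f(u)$ for $u\in E$, and $f(u)\to f(u)$ for $u\in E'$, as required. Otherwise some node of $\Fr(f)$ is above $u$. This node lies in $E'$, because $f|E$ holds above $u$. So $\tau(f,g)(u)=0$, and both sides are $1$ at $u$.
\end{proof}

Clearly $(f|E_1)|E_2=f|(E_1\cap E_2)$. Suppose then that $E$ is described by finitely many conditions of the forms ``$\beta$ holds above $u$'' and ``$\beta$ does not hold above $u$''. By the lemma, for every formula $\alpha$ there is a \emph{formula} $\alpha|E$ that has the intended meaning in all models. The condition $T(u)=T$ is of this kind, and we write $\alpha|T$ for the resulting formula.

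\section{Systems of rational polyhedra}
\begin{definition}
A \emph{presystem} over $S$ is a family $Q=(Q_T)_{T\in\TT}$ of nonempty strongly regular rational polyhedra $Q_T\subseteq C_T$. Here $\TT$ is a set of types that contains $S$ and is closed under intersection, and for each $T\in\TT$ we require:
\begin{enumerate}
\item[(S1)] $T[\ba]\in\TT$ for all $\ba\in Q_T$;
\item[(S2)] every connected component of $Q_T$ contains a vertex of $C_T$;
\item[(S3)] if $T$ is prime, then $\one_T\in Q_T$.
\end{enumerate}
A \emph{system} is a presystem that also satisfies:
\begin{enumerate}
\item[(S4)] if $0\in T$, or if the language lacks $\lor$, then $Q_T$ is connected.
\end{enumerate}
A node $u$ is \emph{legal} if $T(u)\in\TT$ and $\ba(u)\in Q_{T(u)}$. It is \emph{good} if all nodes $w\ge u$ are legal, and \emph{bad} otherwise. A \emph{$Q$-model} is a model all of whose nodes are legal, and $\Th(Q)$ is the set of formulas over $X$ that are true in all $Q$-models.
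\end{definition}

By (\ref{eq:eval}) and (S1), the type of a $Q$-model belongs to $\TT$. We first show that every substitution gives a system.

\begin{lemma}\label{lem:nec}
For every substitution $\sigma$ on $X$ there is a system $Q$ such that all models $\sigma^*M$ are $Q$-models, and $\TT$ is the set of their types.
\end{lemma}
\begin{proof}
Define $\TT$ as stated. It contains $S$ and is closed under intersection. Let $R$ be the set of subformulas of $\sigma(S)$. Let $M$ have type $U$ with respect to $R$, and let $T=\tp(\sigma^*M)$. The functions $\sigma(x)^U$, for $x\in X$, form a $\mathbb Z$-map $p_U\colon C_U\to C_T$. Let $Q_T$ be the union of the finitely many images $p_U(C_U)$ that arise in this way for $T$, together with $\one_T$ if $T$ is prime.

Every $\sigma^*M$ is a $Q$-model by (\ref{eq:eval}). Strong regularity and (S2) follow from Proposition~\ref{prop:known}(3), and (S3) is clear. Adding to $M$ a root with value $\mathbf b\in C_U$ shows that $T[p_U(\mathbf b)]\in\TT$. Together with (\ref{eq:prime}), this gives (S1).

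For (S4), if $0\in T$, then $M$ is empty, so $Q_T$ is a single image. If $0\notin T$ and the language lacks $\lor$, then each $U$ involved is prime. By (\ref{eq:prime}), $p_U(\one_U)=\one_T$, so all the images have a point in common.
\end{proof}

The converse takes three lemmas. In them we fix $Q$, and list $\TT$ as $T_1=S,T_2,\dots,T_k$ in order of non-increasing cardinality. Thus $T_j\subseteq T_i$ implies $j\ge i$.

\begin{lemma}\label{lem:chi}
For every presystem $Q$ there is a formula $\chi_Q$ over $X$ that has the value $1$ exactly at the good nodes of any model. If all illegal nodes of a model are Boolean, then $\chi_Q$ takes only the values $0$ and $1$ in it.
\end{lemma}
\begin{proof}
Let $f_T$ be a McNaughton function on $C_T$ with one-set $Q_T$. If $T$ is prime, then by (S3) $f_T$ is given by a hoop term $\varphi_T$ in the variables $X\cap T$. If $T$ is not prime, there is $o\in T$ with $o^T=0$: either $0$, or a join with no disjunct in $T$. In this case write $f_T=h(\mathbf x,0)$ for a hoop term $h$, where $\mathbf x$ lists $X\cap T$, and put $\varphi_T=h(\mathbf x,o)$. Let
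\[
\chi_Q=\prod_{T\in\TT}\varphi_T|T .
\]
We argue by downward induction on $u$. If some node above $u$ is bad, then $\chi_Q(u)=0$. Otherwise $T(u)\in\TT$ and all factors hold above $u$, so $\chi_Q(u)=f_{T(u)}(\ba(u))$ by (\ref{eq:local}). This value is $1$ exactly when $u$ is legal, and it is an integer when $u$ is Boolean.
\end{proof}

\begin{lemma}\label{lem:repair}
For every presystem $Q$ there is a substitution $\theta$ of formulas over $X$ such that $\theta^*N=N$ for each $Q$-model $N$, and $\theta^*N$ is a $Q$-model whenever all illegal nodes of $N$ are Boolean.
\end{lemma}
\begin{proof}
For each $i$ choose a vertex $\mathbf b^i$ of $C_{T_i}$ that lies in $Q_{T_i}$. Put $\theta_i(x)=\chi_Q\to x$ if $b^i_x=1$, and $\theta_i(x)=\chi_Q\cdot x$ otherwise. Suppose that all illegal nodes of $N$ are Boolean. By Lemma~\ref{lem:chi}, $\theta_i^*$ leaves the good nodes unchanged. At a bad node $u$, it gives $x$ the value $1$ if $b^i_x=1$ and $x$ is $1$ at all good nodes above $u$, and the value $0$ otherwise. So good nodes stay good, and all illegal nodes of $\theta_i^*N$ are again Boolean.

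Apply $\theta_1^*,\dots,\theta_k^*$ in this order. At any stage, for a bad node $u$, let $G(u)\in\TT$ be the type of the $Q$-model formed by the good nodes above $u$. We claim that after step $i$ no bad node has $G(u)\in\{T_1,\dots,T_i\}$. For $i=k$ this proves the lemma.

Since $G(u)$ can only shrink from one stage to the next, it suffices to show that step $i$ makes good all the nodes of
\[
B=\{u: u\text{ is bad and }G(u)=T_i\text{ before step }i\}.
\]
A bad node $w$ above a node of $B$ has $G(w)\supseteq T_i$, so $w\in B$ by the claim for $i-1$. At step $i$, all nodes of $B$ receive the value $\mathbf b^i$. The maximal ones have $T(u)=T_i$, and so become legal. The type $T'=T_i[\mathbf b^i]\in\TT$ is prime, and $\mathbf b^i=\one_{T'}$. By downward induction, using (\ref{eq:eval}) and (\ref{eq:prime}), every other node of $B$ now has $T(u)=T'$. It is legal by (S3).
\end{proof}

Call a node $u$ \emph{inert} if $\ba(u)=\one_{T(u)}$, that is, if it lies in the frontier of no variable. Inert nodes are Boolean. Call two models \emph{equivalent} if the same formulas are true in them.

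\begin{lemma}\label{lem:build}
For every system $Q$ there is a substitution $\rho$ on $X$ such that:
\begin{enumerate}
\item in each model $\rho^*M$, every node is legal or inert, and every node with $0\in T(u)$ is legal;
\item every $Q$-model is equivalent to some $\rho^*M$ that is itself a $Q$-model.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $T=T_i$ we choose a tuple $\bs^i$ of formulas, in new variables reserved for $i$, and a tuple $p^i=(p^i_x)_{x\in X\cap T}$ of hoop terms. We regard $p^i$ as a map into $C_T$. There are three cases, in each of which we use Proposition~\ref{prop:known}(1) and (3).
\begin{enumerate}
\item[(a)] If $0\in T$, let $\bs^i=(\by,0)$, and let $p^i(\by,0)$ map a cube onto $Q_T$.
\item[(b)] If $0\notin T$ and the language lacks $\lor$, then $T$ is prime. Let $\bs^i=\by$, and let $p^i$ map a cube onto $Q_T$.
\item[(c)] Otherwise, let $q^1,\dots,q^r$ be $\mathbb Z$-maps from one cube onto the components of $Q_T$. Let $\bs^i=(\by,c_1,\dots,c_r)$, where $c_j=(e_j\to e'_j)\lor(e'_j\to e_j)$ for new variables $e_j,e_j'$. Let $p^i_x$ be a hoop term for the function
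\[
(\by,\mathbf c)\mapsto\min_{j\le r}\,\max\bigl(q^j_x(\by),\,c_j,\,1-c_1,\dots,1-c_{j-1}\bigr).
\]
\end{enumerate}
In case (c), the formula $c_j$ takes only the values $0$ and $1$. Indeed, it is $1$ at $u$ if both implications hold above $u$, and $0$ if neither does. If only $e_j\to e_j'$ does, then $e_j(u)=0$ and $c_j(u)=1$; the remaining case is symmetric. For $\mathbf c\in\{0,1\}^r$, the value $p^i(\by,\mathbf c)$ is $q^j(\by)$ for the least $j$ with $c_j=0$, and is $\one_T$ if there is no such $j$. So $p^i(\bs^i(u))$ always lies in $Q_T\cup\{\one_T\}$, and in case (a) it lies in $Q_T$.

Put $\rho_0(x)=1$. Given $\rho_{i-1}$, write $M_{i-1}=\rho_{i-1}^*M$. Let $E_i$ be the set of nodes $u$ such that all members of $\bs^i$ hold above $u$, and $T(u)=T_i$ in $M_{i-1}$. The last condition prescribes which of the formulas $\rho_{i-1}(\alpha)$, $\alpha\in S$, hold above $u$. So Lemma~\ref{lem:gate} allows us to define, independently of $M$,
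\[
\rho_i(x)=\rho_{i-1}(x)\cdot\bigl(p^i_x(\bs^i)|E_i\bigr)\ \text{ for }x\in T_i,\qquad\rho_i(x)=\rho_{i-1}(x)\ \text{ for }x\notin T_i .
\]
Let $\rho=\rho_k$.

(1) We prove by induction on $i$:
\begin{equation}\label{eq:inv}
\text{each node $u$ of $M_i$ is inert, or is legal with }T(u)\in\{T_1,\dots,T_i\}.
\end{equation}
This is clear for $i=0$. For $i>0$, the set $F=\{u\in E_i:\bs^i(u)\ne\one\}$ is an antichain, and it contains the frontiers of the new factors. If $u$ is neither in $F$ nor below a node of $F$, nothing changes at or above $u$.

If $u\in F$, nothing changes above $u$, so $T(u)$ remains $T_i$. By the induction hypothesis $u$ is inert in $M_{i-1}$. By (\ref{eq:local}) its new value is $p^i(\bs^i(u))$, so it is legal or inert.

If $u$ is below a node of $F$, then $T(u)\subseteq T_i$ in $M_{i-1}$, so $u$ is inert there. As $u\notin F$, it stays inert by (\ref{eq:fr}). This proves (\ref{eq:inv}).

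If $0\in T(u)$, then $u$ is maximal. It receives a value in $Q_S$ at step $1$, by case (a), and never changes again.

(2) Let $N$ be a $Q$-model. We first replace it by an equivalent $Q$-model of a convenient shape. If the language lacks $0$, add a top node at which all variables are $1$. This changes no values of formulas, and the new node is inert and legal. Next, define trees $t(u)$ by downward induction: $t(u)$ has a copy of $u$ as its root, and above it two disjoint copies of $\bigsqcup_{w>u}t(w)$. Replace $N$ by $\bigsqcup_u t(u)$. The nodes above a copy of $u$ are copies of exactly the nodes above $u$, so copying preserves the values of all formulas. In the new model, incomparable nodes have no common upper bound. Also, the nodes above a non-maximal node $u$ form two disjoint nonempty up-sets $U_u$ and $U'_u$.

Let $L_i$ be the set of nodes of $N$ with $T(u)=T_i$. Let $F_i=L_i$ in case (a), and let $F_i$ be the set of non-inert nodes of $L_i$ otherwise. For $u\in F_i$ we have $T_i[\ba(u)]\ne T_i$. So no node of $L_i$ is below a node of $F_i$, and in particular $F_i$ is an antichain. We interpret the variables reserved for $i$, on the poset of $N$, so that
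\begin{equation}\label{eq:cover}
\text{for all }u\in L_i,\quad\bs^i\text{ holds above $u$ and }p^i(\bs^i(u))=\ba(u).
\end{equation}
At $u\in F_i$, let $\by(u)$ be a preimage of $\ba(u)$; in case (c), this means a preimage under a suitable $q^{j(u)}$. Let $\by$ be $0$ below the nodes of $F_i$, and $1$ at all other nodes.

In case (c) the nodes of $F_i$ are not maximal. For each $u\in F_i$ with $j(u)=j$, let $e_j$ be $0$ on $U_u\cup\{w:w\le u\}$, and let $e'_j$ be $0$ on $U'_u\cup\{w:w\le u\}$. Let both be $1$ elsewhere. By the shape of $N$, the formula $c_j$ is then $0$ at these nodes $u$ and below them, and $1$ everywhere else. In all cases $\bs^i(u)=\one$ for $u\in L_i\setminus F_i$, and (\ref{eq:cover}) follows.

For the model $M$ so defined, we show that $M_i$ agrees with $N$ on the up-set $W_i=L_1\cup\dots\cup L_i$. Assume this for $i-1$. Then $W_{i-1}$ is disjoint from $E_i$, so step $i$ does not change it. Let $u\in L_i$. The nodes above $u$ that are not in $W_{i-1}$ lie in $L_i\setminus F_i$, so they are inert in $N$. By downward induction and (\ref{eq:inv}), each $w$ among these nodes and $u$ itself has $T(w)=T_i$ in $M_{i-1}$, and is inert there. By (\ref{eq:cover}), $u\in E_i$, and $u$ receives at step $i$ the value that it has in $N$. Hence $M_k=N$.
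\end{proof}

\begin{theorem}[Substitutions and systems]\label{thm:real}
Let $\Gamma\subseteq S$.
\begin{enumerate}
\item For every unifier $\sigma$ of $\Gamma$ there is a system $Q$ over $S$ such that $\Gamma\subseteq\bigcap\TT$ and $\Th(Q)\subseteq\Th(\sigma)$.
\item For every system $Q$ over $S$ there is a substitution $\sigma$ with $\Th(\sigma)=\Th(Q)$. It unifies $\Gamma$ if $\Gamma\subseteq\bigcap\TT$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:nec}. For (2), put $\sigma(x)=\rho(\theta(x))$, with $\theta$ and $\rho$ as in Lemmas~\ref{lem:repair} and~\ref{lem:build}. Each model $\sigma^*M=\theta^*\rho^*M$ is a $Q$-model, and each $Q$-model is equivalent to one of these. Now apply Theorem~\ref{thm:compl}.
\end{proof}

\section{Projective and exact hoops}
In this section $\vv V=\vv H$. Let $\mathbf A$ be the hoop with generators $X$ and relations $\gamma=1$, for $\gamma$ in a finite set $\Gamma\subseteq S$. It is \emph{exact} if it embeds into a free hoop, that is, if some $\Th(\sigma)$ is the set of consequences of $\Gamma$ over $X$. It is \emph{projective} if it is a retract of a free hoop. By \cite{Gh97} and Theorem~\ref{thm:compl}, this means that $\Gamma$ has a unifier $\sigma$, with values over $X$, such that $\sigma^*M=M$ for all models $M$ of $\Gamma$.

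For a type $T\supseteq\Gamma$, consider the rational polyhedron
\[
P_T=\{\ba\in C_T:\Gamma\subseteq T[\ba]\}.
\]
It contains $\one_T$ by (\ref{eq:prime}). We call these polyhedra the \emph{layers} of the presentation.

\begin{theorem}\label{thm:proj}
The hoop $\mathbf A$ is exact if and only if all layers are connected and strongly regular. It is projective if and only if all layers are contractible and strongly regular.
\end{theorem}
\begin{proof}
If the layers are connected and strongly regular, they form a system whose models are the models of $\Gamma$. So $\mathbf A$ is exact by Theorem~\ref{thm:real}(2). Conversely, let $\sigma$ witness exactness, and take $Q$ as in Theorem~\ref{thm:real}(1). Then $\chi_Q\in\Th(\sigma)$ is a consequence of $\Gamma$, so the $Q$-models are exactly the models of $\Gamma$. By adding roots to these models, we see that $P_T=Q_T$ for each type $T\supseteq\Gamma$.

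Let $\sigma$ witness projectivity, and let $M$ have type $T\supseteq\Gamma$. Add to $M$ a root with value $\ba\in C_T$. By (\ref{eq:eval}), applied to the subformulas of $\sigma(X)$, the values of $\sigma(X)$ at the root are given by a $\mathbb Z$-map of $\ba$. Since $\sigma^*M=M$, this map takes values in $P_T$, and it is the identity on $P_T$. So Proposition~\ref{prop:known}(4) applies.

Conversely, suppose that there are $\mathbb Z$-maps $r^T$ retracting each $C_T$ onto $P_T$. They fix $\one_T$, so their coordinates are hoop terms in $X\cap T$. Let $\sigma(x)$ be the product of the formulas $r^T_x|T$ over all types $T\supseteq\Gamma\cup\{x\}$. Take any model $M$. If $\Gamma$ holds above $u$, downward induction and (\ref{eq:local}) show that $\sigma^*M$ agrees with $M$ above $u$, and has the value $r^{T(u)}(\ba(u))\in P_{T(u)}$ at $u$. All other nodes are inert in $\sigma^*M$. By (\ref{eq:fr}), each member of $\Gamma$ therefore has empty frontier in $\sigma^*M$. So $\sigma$ unifies $\Gamma$, and $\sigma^*$ fixes the models of $\Gamma$.
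\end{proof}

Finitely generated projective algebras are finitely presented, so the theorem describes all finitely generated projective hoops.

\section{Applications to logic}
\subsection{Unification}
A unifier $\sigma$ is \emph{more general} than $\sigma'$ if $\sigma'$ is a substitution instance of $\sigma$, up to the identities of $\vv V$. A preordered set is \emph{unitary}, \emph{finitary} or \emph{infinitary} if it has a cofinal antichain that is a singleton, larger but finite, or infinite, respectively. It is \emph{nullary} if it has no cofinal antichain. The \emph{unification type} of $\vv V$ is the worst type of the set of unifiers of a unifiable finite set $\Gamma$.

\begin{theorem}\label{thm:unif}
Every unification problem in $\vv H$ is unitary or nullary, and the unification type of $\vv H$ is nullary.
\end{theorem}
\begin{proof}
Let $\sigma_1,\sigma_2$ unify $\Gamma$, with values over disjoint nonempty sets of variables $Y,Z$. Put $y'=\bigwedge Z\to y$ for $y\in Y$, and $z'=\bigwedge Y\to z$ for $z\in Z$. Obtain $\sigma_1',\sigma_2'$ by substituting these formulas for the variables, and let $\sigma(x)=\sigma_1'(x)\cdot\sigma_2'(x)$. Substituting $1$ for $Z$, or for $Y$, shows that $\sigma_1$ and $\sigma_2$ are instances of $\sigma$.

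Let $\gamma\in\Gamma$, and suppose that $u\in\Fr(\sigma(\gamma))$ in some model. By (\ref{eq:fr}) and symmetry, we may assume that $u\in\Fr(y')$ for some $y$. Then $\bigwedge Z(u)>y(u)$. So $Z$ holds above $u$, and every $z'$ is $1$ at $u$ and above it. Hence $\sigma(\gamma)(u)=\sigma_1'(\gamma)(u)=1$, a contradiction. Thus $\sigma$ unifies $\Gamma$. The unifiers are therefore directed, which gives the first assertion.

By \cite[Section 6.1]{U}, some finite set $\Gamma$ of hoop terms has no most general unifier in Wajsberg hoops. Let $p$ be any unifier of $\Gamma$ in Wajsberg hoops, over variables $Y$. Let $E$ be the set of nodes above which $Y$ holds. By (\ref{eq:fr}) and (\ref{eq:local}), the substitution $x\mapsto p(x)|E$ unifies $\Gamma$ in $\vv H$. It agrees with $p$ on one-node models, and so in all Wajsberg hoops. Hence a most general unifier of $\Gamma$ in $\vv H$ would also be one in Wajsberg hoops. So $\Gamma$ is nullary in $\vv H$.
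\end{proof}

\subsection{Admissibility}
Theorem~\ref{thm:real} immediately gives a geometric criterion.

\begin{corollary}\label{cor:crit}
Let $\Gamma\cup\Delta\subseteq S$. The rule $\Gamma/\Delta$ is not admissible in $\vv V$ if and only if there is a system $Q$ over $S$ such that $\Gamma\subseteq\bigcap\TT$ and $\Delta\cap\Th(Q)=\emptyset$.
\end{corollary}

There are infinitely many systems over $S$, so we now reduce them to finite data. The \emph{pattern} of a point $\ba\in C_T$ records the signs at $\ba$ of the following functions: $a_x$ and $1-a_x$ for each variable; $\beta^T+\gamma^T-1$ for each $\beta\gamma\in T$; and $\beta^T-\gamma^T$ for each $\beta\to\gamma$ or $\beta\lor\gamma$ in $T$. A \emph{cell} is a nonempty set consisting of all points with a given pattern.

By induction on formulas, a pattern determines an affine expression for each $\alpha^T$, with integer coefficients of polynomial length. So a cell is a relatively open convex set, given by linear equations and strict inequalities of polynomial size. Its closure is obtained by weakening the inequalities, and is a union of cells. Each vertex of $C_T$ is a cell. Since $\alpha^T\le1$ is affine on a cell $K$, the type $T[\ba]$ is constant on $K$; we denote it by $T[K]$.

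Let $\TT$ be a set of types. Call a cell $K\subseteq C_T$ \emph{permitted} if $T[K]\in\TT$. Define a graph $\mathcal G_T$ as follows. Whenever $K,K'$ are permitted, $K$ is anchored and $K'\subseteq\overline K$, both cells belong to $\mathcal G_T$ and are adjacent. Here $K'=K$ is allowed, and there are no other cells or edges in the graph.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item If a nonempty connected strongly regular polyhedron $P\subseteq C_T$ meets only permitted cells, then all the cells it meets lie in one component of $\mathcal G_T$.
\item For each component of $\mathcal G_T$, some connected strongly regular polyhedron meets exactly the cells of that component.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $P$ as a finite union of anchored polytopes, and let $D$ be one of them. The cells $K$ with $\dim(K\cap D)=\dim D$ are anchored and permitted, and their closures cover $D$. So every cell that meets $P$ belongs to $\mathcal G_T$. If two cells of $\mathcal G_T$ satisfy $K''\subseteq\overline{K'}$, they lie in the closure of one permitted anchored cell, and hence in one component. Therefore the components of $\mathcal G_T$ partition $P$ into finitely many closed sets. Only one of these can be nonempty.

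(2) Choose a rational point $\ba_K$ in each cell $K$. For anchored $K$, choose a rational polytope $D_K\subseteq K$ that contains $\ba_K$ and has the dimension of $K$. For an edge $K'\subseteq\overline K$, the convex hull of $D_K\cup\{\ba_{K'}\}$ is anchored and lies in $K\cup\{\ba_{K'}\}$. Take the union of these hulls over the edges of the component.
\end{proof}

\begin{theorem}\label{thm:main}
Admissibility of rules is decidable in $\vv H$, $\vv H_0$, $\vv G$ and $\vv G_0$. It is PSPACE-complete for $\vv H$ and $\vv H_0$, and coNEXP-complete for $\vv G$ and $\vv G_0$.
\end{theorem}
\begin{proof}
\emph{Upper bounds.} Let $S$ consist of the subformulas of the rule, together with $0$ in the bounded cases. There are exponentially many patterns. Whether a pattern defines a cell, and whether that cell is anchored, can be decided in polynomial time, by linear programming and by solving linear Diophantine equations \cite{Sc}. By (\ref{eq:eval}), the set of all types is generated from $S$ by intersections and the steps $T\mapsto T[K]$. The types of $Q$-models are generated in the same way, using only the cells $K$ that meet $Q_T$.

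By Corollary~\ref{cor:crit} and Lemma~\ref{lem:cells}, the rule $\Gamma/\Delta$ is not admissible if and only if the following data exist.
\begin{itemize}
\item A set $\TT\ni S$ of types containing $\Gamma$, closed under intersection.
\item For each $T\in\TT$, a nonempty set of components of $\mathcal G_T$, each containing a vertex of $C_T$. This set must include the component of $\one_T$ if $T$ is prime, and must be a singleton if $0\in T$ or the language lacks $\lor$.
\item For each $\delta\in\Delta$, a type that omits $\delta$ and is generated using only cells of the chosen components.
\end{itemize}
These data can be guessed and checked in exponential time. So admissibility is decidable, and in coNEXP.

Suppose that the language lacks $\lor$. We may then take $\TT$ to be the set of all types containing $\Gamma$, since this only enlarges the chosen components. The chosen component is that of $\one_T$, except when $0\in T$; for this one type we try all vertices of $C_S$ in turn. Call a set \emph{generated} if it is one of the resulting types. A set $T\subseteq S$ is generated if and only if the following holds: for each $\alpha\in S\setminus T$ there are a generated $T'\supsetneq T$ and a cell $K$ in its chosen component such that $T\subseteq T'[K]$ and $\alpha\notin T'[K]$. For necessity, take $T'=T(u)$, where $u$ is in the frontier of $\alpha$ in a $Q$-model of type $T$. For sufficiency, intersect the sets $T'[K]$. This recursion has depth at most $|S|$. Reachability in $\mathcal G_{T'}$ is decidable in polynomial space by Savitch's theorem. So admissibility is in PSPACE.

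\emph{PSPACE-hardness.} Validity of implicational formulas in intuitionistic logic is PSPACE-hard \cite{St}. Let $\delta$ be such a formula over $X$, with $n$ occurrences of variables, and let $g=\prod_{x\in X}(x\to x^2)$. We claim that $\delta$ is intuitionistically valid if and only if $g^n\to\delta$ is valid in $\vv V$. This suffices, since validity is admissibility without premises.

The formula $g$ is true exactly in Kripke models, which proves one direction. For the other, let $\delta$ be intuitionistically valid, and suppose that $u\in\Fr(g^n\to\delta)$. Then $g^n(u)>\delta(u)$, so $g$ holds above $u$, and the nodes above $u$ are Boolean. Let $T=T(u)$, and let $d$ be the distance in the maximum norm from $\ba(u)$ to a nearest vertex of $C_T$. The function $\delta^T$ is $1$ at all vertices and is $n$-Lipschitz, so $\delta(u)\ge1-nd$. But $g(u)\le1-d$, so $g^n(u)\le\max(0,1-nd)$. This is a contradiction.

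\emph{coNEXP-hardness.} Admissibility of rules $\Gamma/\delta$ in intuitionistic logic is coNEXP-hard \cite{Je07}. Take such a rule over $X$, and write conjunction as $\cdot$. Let $z$ be a new variable, and let $\alpha'$ result from $\alpha$ by replacing $0$ with $z$. Put
\[
\Gamma^+=\Gamma'\cup\{z\to z^2\}\cup\{z\to x,\ x\to x^2: x\in X\}.
\]
We show that $\Gamma/\delta$ is intuitionistically admissible if and only if $\Gamma^+/\delta'$ is admissible in $\vv G$, if and only if it is admissible in $\vv G_0$.

Call a class of Kripke models \emph{extensible} if it is closed under up-sets and finite disjoint unions, and each member, including the empty one, can be extended to a member by adding a root. Given such a class, let $\TT$ be the set of its types, and let $Q_T$ consist of the vertices $\ba$ of $C_T$ with $T[\ba]\in\TT$. By (\ref{eq:prime}) this is a presystem, and all members of the class are $Q$-models.

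Suppose that $\sigma$ unifies $\Gamma$ but not $\delta$ in intuitionistic logic. Consider the models $\sigma^*M$ for Kripke models $M$, with $z$ interpreted as $0$. They form an extensible class of models of $\Gamma^+$, one of which refutes $\delta'$. For $\vv G$ every presystem is a system. So $\Gamma^+/\delta'$ is not admissible in $\vv G$, by Corollary~\ref{cor:crit}. By Theorem~\ref{thm:compl}, the same substitution refutes it in $\vv G_0$.

Conversely, suppose that $\sigma$ unifies $\Gamma^+$ but not $\delta'$ in $\vv G_0$. Each $\sigma^*M$ is a Kripke model in which all variables are $1$ wherever $z$ is $1$. Delete the nodes where $z$ is $1$. At each remaining node, $\alpha$ now has the value that $\alpha'$ had before. So we obtain a class of Kripke models of $\Gamma$, one of which refutes $\delta$. It is closed under up-sets and finite disjoint unions. A nonempty member is extended by adding a root to $M$, since $z$ is then $0$ at the root. The empty member is extended by a maximal node of the model refuting $\delta$. Thus the class is extensible. For its presystem $Q$, Lemma~\ref{lem:repair} gives a substitution that turns all Kripke models into $Q$-models and fixes the $Q$-models. This substitution unifies $\Gamma$ but not $\delta$ in intuitionistic logic.
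\end{proof}

The last reduction shows that admissibility in $\vv G_0$ contains the problem solved by Rybakov. It also contains the one solved by Je\v r\'abek. Indeed, let $E$ be the set of nodes above which $0$ holds, that is, the set of maximal nodes. Then $\sigma(\alpha|E)$ is valid in $\vv G_0$ exactly when $\sigma(\alpha)$ is valid in $[0,1]$.

The \emph{exact type} \cite{CM} is defined like the unification type, but with $\sigma$ ranked above $\sigma'$ when $\Th(\sigma)\subseteq\Th(\sigma')$. A common way to decide admissibility is to compute a finite cofinal set of unifiers in this preorder. The next theorem shows that this is impossible for $\vv G_0$.

\begin{theorem}\label{thm:exact}
The exact type is unitary for $\vv H$, finitary for $\vv H_0$, and nullary for $\vv G_0$.
\end{theorem}
\begin{proof}
For $\vv H$, let $\TT$ be the set of all types containing $\Gamma$. The permitted cells are those in the closed set $P_T$. So the union of the cells in the component of $\one_T$ is a connected strongly regular polyhedron $Q^\Gamma_T$. These polyhedra form a system $Q^\Gamma$. By Lemma~\ref{lem:cells}(1), any system $Q$ whose types contain $\Gamma$ has $Q_T\subseteq Q^\Gamma_T$. By Theorem~\ref{thm:real}, $\Th(Q^\Gamma)$ is the least theory of a unifier of $\Gamma$.

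For $\vv H_0$, the same argument gives a finite cofinal set, with one unifier for each component of $\mathcal G_S$ that contains a vertex. The type is not unitary. Indeed, $x\to x^2$ has the unifiers $0$ and $1$. If a unifier were above both, the system $Q$ given by Theorem~\ref{thm:real}(1) would have $\chi_Q$ unified by both. Then $Q_S=\{0,1\}$, contrary to (S4).

For $\vv G_0$, write $\neg x=x\to0$, and let $S$ be the set of subformulas of
\[
\varphi=(x\to x^2)\to(x\lor\neg x).
\]
The substitution $x\mapsto1$ unifies $\varphi$. Direct computation gives $S[a]=\{\varphi\}$ for $0<a<1$, and
\[
S[0]\cap S[1]=\{x\to x^2,\ x\lor\neg x,\ \varphi\}.
\]
For this last type $T$, the cube $C_T$ is a point, and $\varphi^T=0$.

Let $\sigma$ be any unifier of $\varphi$, and take $Q$ as in Theorem~\ref{thm:real}(1). By (S1), $T\notin\TT$, so the interval $Q_S$ does not contain both $0$ and $1$. Enlarge $Q_S$ to a strictly larger rational interval that still omits the other endpoint. Add to $\TT$, if it is missing, the type $\{\varphi\}$ with its one-point cube; note that $\{\varphi\}[0]=\{\varphi\}$. The result is a system $Q'$ whose types contain $\varphi$. We have $\Th(Q')\subseteq\Th(Q)$ and $\chi_Q\notin\Th(Q')$. By Theorem~\ref{thm:real}(2), some unifier of $\varphi$ is strictly above $\sigma$. So there are no maximal unifiers, and the type is nullary.
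\end{proof}

We close with a basis for hoops, modelled on the one for \L ukasiewicz logic in \cite{Je10b}. For a prime number $p$, let $\nu_p(x,y)$ be a hoop term with one-set $\{x=1\}\cup\{y=1/p\}$. Let $E$ be the set of nodes above which both $x$ and $y$ hold. Consider the rules
\[
(\mathrm C)\quad\frac{x\to x^2}{x},\qquad\qquad(\mathrm N_p)\quad\frac{\nu_p(x,y)|E}{x|E}.
\]

\begin{theorem}\label{thm:basis}
A rule $\Gamma/\Delta$ is admissible in $\vv H$ if and only if some member of $\Delta$ can be derived from $\Gamma$ using the consequence relation of $\vv H$ and substitution instances of $(\mathrm C)$ and the rules $(\mathrm N_p)$.
\end{theorem}
\begin{proof}
We check that the rules are admissible using Corollary~\ref{cor:crit}. Let $Q$ be a system whose types contain the premise. For $(\mathrm C)$, if $x\in T$, then $Q_T\subseteq\{0,1\}$ is connected and contains $1$. So $x$ has empty frontier in every $Q$-model. For $(\mathrm N_p)$, if $x,y\in T$, then $Q_T\subseteq\{x=1\}\cup\{y=1/p\}$. No nonempty relatively open part of an anchored polytope lies in $\{y=1/p\}$. So $x=1$ on $Q_T$, and $x|E$ has empty frontier.

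Conversely, let $\Gamma/\Delta$ be admissible. By the proof of Theorem~\ref{thm:exact}, $\Delta$ meets $\Th(Q^\Gamma)$. Fix a type $T\supseteq\Gamma$. For a rational polyhedron $P\subseteq C_T$ containing $\one_T$, put $[P]=h|T$, where $h$ is a hoop term in $X\cap T$ with one-set $P$. This formula is true in a model exactly when $\ba(u)\in P$ for all $u$ with $T(u)=T$. By Theorem~\ref{thm:compl}, $\Gamma$ yields $[P_T]$, and it suffices to derive $[Q^\Gamma_T]$ for each $T$.

Suppose that we have derived $[P]$, where $P$ is a closed union of cells. Suppose also that some cell $K\subseteq P$ is not anchored and lies in the closure of no other cell of $P$. Then $P\setminus K$ is a polyhedron containing $\one_T$; let $h$ be a hoop term with this one-set. As $K$ is not anchored, some integer linear form has a constant non-integer rational value on $K$ \cite[Corollary 4.1a]{Sc}. Multiplying by an integer and adding an integer, we get an integer affine function $\ell$ equal to $1/p$ on $K$, for some prime $p$. If $\ell(\one_T)\le0$, replace $\ell$ by $1-(p-1)\ell$. The truncation of $\ell$ to $[0,1]$ is then given by a hoop term $h'$. Substitute $h|T$ for $x$ and $h'|T$ for $y$ in $(\mathrm N_p)$. By (\ref{eq:fr}) and (\ref{eq:local}), the premise is true in all models of $[P]$, and the conclusion is equivalent to $[P\setminus K]$.

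Starting from $P_T$ and repeating this step, we derive $[P]$ for the union $P$ of the closures of the anchored cells in $P_T$. The connected component of $\one_T$ in $P$ is $Q_T^\Gamma$. Take a hoop term with one-set $Q^\Gamma_T$. A sufficiently high power $h$ of it vanishes on the other components of $P$. So $h|T$ takes only the values $0$ and $1$ in models of $[P]$, and $(\mathrm C)$ yields $h|T$, which is $[Q^\Gamma_T]$.
\end{proof}

\section{Conclusions and future work}
In passing from Wajsberg hoops to all hoops, a single pointed polyhedron is replaced by finitely many, one for each type. The conditions for exactness and projectivity then apply to each of them separately. Adding the join has a stronger effect. The polyhedra may be disconnected, their choices constrain one another, and the complexity of admissibility rises from PSPACE to coNEXP.

We have not found a basis for the admissible rules of $\vv G$ or $\vv G_0$. For $\vv G_0$, Theorem~\ref{thm:exact} shows that the usual argument by finitely many exact approximations is not available. Our results also do not cover arbitrary subvarieties of hoops. The terms of Lemma~\ref{lem:gate} are available in all of them, so systems of polyhedra may be useful there as well.

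\end{document}
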